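\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{A Dichotomy for Induced Subgraph Problems on Graphs of Mim-Width One}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Mathematics of computing~Graph algorithms}
\keywords{mim-width, induced subgraph problem, dichotomy, meta-theorem, stability}
\nolinenumbers

\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\mim}{\mathsf{mim}}
\newcommand{\CMSO}{\ensuremath{\mathsf{CMSO}_1}}
\newcommand{\ACDN}{\textsf{A}\&\textsf{C DN}}
\newcommand{\SN}{\textsf{SN}}
\newcommand{\IPS}{\textsc{Induced $\Pi$ Subgraph}}
\newcommand{\term}{\mathsf{t}}

\begin{document}
\maketitle

\begin{abstract}
Otachi, Suzuki, and Tamura showed that several problems of finding dense induced subgraphs are NP-hard at mim-width~$2$, but become tractable when a branch decomposition of mim-width~$1$ is given.
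They asked which problems are tractable at width~$1$, and whether a logic captures them.
We show that the answer is governed by stability, that is, by the absence of large half graphs.
Let $\Pi$ be a hereditary \CMSO-definable property that has bounded clique-width or, more generally, is monadically dependent.
We prove that finding a maximum induced subgraph satisfying $\Pi$ in a graph of mim-width at most~$1$ is NP-hard if $\Pi$ contains all chain graphs, all co-chain graphs, or all threshold graphs, and is solvable in polynomial time otherwise.
The positive side follows from a meta-theorem for a logic that extends \ACDN\ by neighborhoods in the complement graph and by arbitrary \CMSO\ statements about stable induced subgraphs.
Unless $\mathrm{P}=\mathrm{NP}$, stability cannot be replaced here by any weaker hereditary condition.
Moreover, our algorithm needs no branch decomposition.
It therefore bypasses the problem of computing decompositions of width~$1$, on which the previous algorithms for this class depend.
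\end{abstract}

\section{Introduction}

An algorithmic meta-theorem pairs a width parameter with a logic.
Courcelle's theorem does so for tree-width and $\mathsf{MSO}_2$~\cite{Courcelle90}, and the theorem of Courcelle, Makowsky, and Rotics does so for clique-width and $\mathsf{MSO}_1$~\cite{CMR00}.
Mim-width, introduced by Vatshelle~\cite{Vatshelle12}, reaches well beyond clique-width.
Interval graphs, permutation graphs, leaf powers, and their complements already have mim-width at most~$1$~\cite{BV13,JKST19,Vatshelle12}.
Bergougnoux, Dreier, and Jaffke~\cite{BDJ23} found a logic for this parameter, called \ACDN.
Its problems can be solved in polynomial time once a branch decomposition of bounded mim-width is supplied.

This logic cannot express \textsc{Clique}, and dense induced subgraphs are indeed hard to find.
Otachi, Suzuki, and Tamura~\cite{OST24} proved that finding a largest clique, cluster subgraph, split subgraph, or polar subgraph is NP-hard at linear mim-width~$2$.
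They also solved each of these problems in polynomial time from a decomposition of mim-width~$1$.
Thus width~$1$ has an algorithmic theory of its own, which \ACDN\ does not explain.
Their paper leaves the following questions.
\begin{itemize}
\item Which induced subgraph problems are tractable on graphs of mim-width at most~$1$?
\item Is there a logic stronger than \ACDN\ that is tractable on these graphs? Can it have a universal quantifier?
\item Can the algorithms be run when no decomposition is supplied?
\end{itemize}

\subsection{Our contributions}

A graph property is \emph{stable} if its graphs do not contain arbitrarily large half graphs (see \Cref{sec:pre}).
A hereditary property is unstable exactly when it contains all chain graphs, all co-chain graphs, or all threshold graphs.
We show that stability is the dividing line at width~$1$.

Our main result is a dichotomy (\Cref{thm:dichotomy}).
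Let $\Pi$ be hereditary, \CMSO-definable, and monadically dependent.
The last condition holds whenever $\Pi$ has bounded clique-width or bounded twin-width.
Then \IPS\ on graphs of mim-width at most~$1$ is polynomial-time solvable if $\Pi$ is stable, and NP-hard otherwise.
Each side holds in greater generality.

The hardness needs no definability, and holds even if a linear decomposition of width~$1$ is given (\Cref{thm:hard}).
It covers vertex deletion to cographs, threshold graphs, distance-hereditary graphs, and graphs of any fixed positive rank-width.
It also covers some targets that are not monadically dependent, such as chordal graphs and interval graphs.
As a consequence, \ACDN\ with one universal quantifier remains NP-hard at width~$1$.

The algorithm needs neither heredity nor monadic dependence.
We introduce \emph{stable neighborhood logic} \SN.
It contains \ACDN, has neighborhood operators for both a graph and its complement, and may make any \CMSO\ statement about a stable induced subgraph.
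Every fixed \SN\ formula can be optimized in polynomial time on graphs of mim-width at most~$1$ (\Cref{thm:meta}).
More generally, this holds whenever a graph and its complement have a common decomposition of bounded mim-width.
The theorem subsumes the polynomial-time results of~\cite{OST24}, and no unstable hereditary property can take the place of stability in it (\Cref{cor:maximal}).

The algorithm receives only the graph.
The question singled out in~\cite{OST24} as the most important one is whether a decomposition of width~$1$ can be computed efficiently.
We do not decide this question, but we show that the algorithms do not depend on its answer.
The key is that, relative to a fixed solution, every cut of the unknown decomposition can be replaced by a separation that is described by a constant number of vertices.

\subsection{Previous work on mim-width}

Bui-Xuan, Telle, and Vatshelle~\cite{BTV13} solved locally checkable problems on decompositions of bounded mim-width.
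Their result and most of its extensions are unified in~\cite{BDJ23}.
Finding the decomposition is difficult.
Bergougnoux, Bonnet, and Duron~\cite{BBD25} proved that mim-width is para-NP-complete.
Dupr\'e la Tour, Lafond, and Ndiaye~\cite{DLN25} proved NP-hardness at width~$2$ and left width~$1$ open, and Bonnet~\cite{Bonnet26} ruled out constant-factor approximation in polynomial time unless $\mathrm{P}=\mathrm{NP}$.
Without a decomposition, Bergougnoux, Korhonen, and Razgon~\cite{BKR23} solved \textsc{Independent Set} in quasi-polynomial time on graphs of bounded sim-width, and hence of bounded mim-width.
Cao and Li~\cite{CL26} recently solved \textsc{Cluster Vertex Deletion} on chordal graphs, a class incomparable with mim-width~$1$.
On general graphs, every nontrivial hereditary property gives an NP-hard problem~\cite{LY80}.

We build on several known ideas.
Our reduction imitates the double subdivision of Poljak~\cite{Poljak74}, and its two obstructions are variants of the half-graph crossings of Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT24}.
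Dynamic programming over the components left by a polynomial family of separators comes from potential maximal cliques and containers~\cite{ACPRT21,FTV15}.
Describing the edges across a cut by adjacency to a few vertices is a technique used in~\cite{BDGKMST22,GN19}.
The alternating construction of a half graph in \Cref{sec:separation} is a standard argument of stability theory.

\section{Preliminaries}\label{sec:pre}

Graphs are finite, simple, and undirected.
We write $[n]=\{1,\dots,n\}$.
For a graph $G$, we use $\ovl G$ for its complement, $G[X]$ for the subgraph induced by $X$, and $N(v)$ for the open neighborhood of $v$.
In the power $G^r$, two distinct vertices are adjacent if their distance in $G$ is at most $r$.

\subsection{Graph classes}

A bipartite graph is a \emph{chain graph} if the neighborhoods of the vertices on one side are nested.
Equivalently, its vertices can be ordered so that a vertex $a$ of the first side is adjacent to a vertex $b$ of the second side exactly when $a$ precedes $b$.
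Turning one side of a chain graph into a clique gives a \emph{threshold graph}.
Turning both sides into cliques gives a \emph{co-chain graph}, and these are the complements of chain graphs.

A \emph{half graph of order $k$} in $G$ consists of distinct vertices $a_1,\dots,a_k,b_1,\dots,b_k$ such that $a_ib_j\in E(G)$ if and only if $i\le j$.
Edges among the $a_i$ and among the $b_j$ are unrestricted.
A graph without such vertices is \emph{$k$-stable}.
A graph property, viewed as a class of graphs, is \emph{stable} if all its members are $k$-stable for some common $k$.
It is \emph{hereditary} if it is closed under induced subgraphs.
The following fact is well known.

\begin{proposition}\label{prop:three}
A hereditary property is unstable if and only if it contains all chain graphs, all co-chain graphs, or all threshold graphs.
\end{proposition}
\begin{proof}
The three classes are unstable.
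Conversely, by Ramsey's theorem, an unstable hereditary property contains half graphs of all orders in which each side is a clique or an independent set, with the same choice for all orders.
By the ordering above, their induced subgraphs include all members of one of the three classes.
\end{proof}

\subsection{Mim-width}

For $A\subseteq V(G)$, let $\mim_G(A)$ be the size of a largest induced matching in the bipartite graph formed by the edges between $A$ and $\ovl A=V(G)\setminus A$.
Thus $\mim_G(A)\le1$ if and only if this bipartite graph is a chain graph.
A \emph{branch decomposition} of $G$ is a tree $T$ whose internal nodes have degree~$3$ and whose leaves are identified with $V(G)$.
Each edge of $T$ splits the leaves into two sets $A$ and $\ovl A$.
The \emph{mim-width} of $T$ on $G$ is the maximum of $\mim_G(A)$ over these sets, and the mim-width of $G$ is the minimum over all $T$.
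A decomposition is \emph{linear} if $T$ is a caterpillar.
An ordering of $V(G)$ whose prefixes $A$ satisfy $\mim_G(A)\le 1$ gives a linear decomposition of mim-width at most~$1$.
Deleting an internal node $x$ splits the leaves into three sets, the \emph{branches} at $x$.

\begin{proposition}\label{prop:basic}
Let $T$ be a branch decomposition of $G$, and let $A\subseteq V(G)$.
\begin{enumerate}[(a)]
\item \textup{\cite{BV13}} Every $S\subseteq A$ has a subset of size at most $\mim_G(A)$ with the same neighbors in $\ovl A$ as $S$.
\item \textup{\cite{Vatshelle12}} If $T$ has mim-width at most~$1$ on $G$, then it has mim-width at most~$1$ on $\ovl G$.
\item \textup{\cite{JKST19}} If $T$ has mim-width at most $w$ on $G$, then it has mim-width at most $2w$ on every $G^r$.
\end{enumerate}
\end{proposition}

We call the vertices in (a) \emph{representatives} of $S$ with respect to $A$.
We say that $G$ has \emph{two-sided mim-width} at most $w$ if some branch decomposition has mim-width at most $w$ on both $G$ and $\ovl G$.
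This belongs to the family of parameters studied in~\cite{EGHJK22}, and it does not increase in induced subgraphs.
By (b), graphs of mim-width at most~$1$ have two-sided mim-width at most~$1$.

\begin{proposition}\label{prop:cw}
For fixed $k$ and $w$, the $k$-stable graphs of two-sided mim-width at most $w$ have bounded clique-width.
\end{proposition}
\begin{proof}
A bipartite graph with sufficiently many distinct neighborhoods on one side contains a large induced matching, the bipartite complement of one, or a large half graph~\cite{DOOV96}.
Hence every cut of the decomposition has a bounded number of distinct neighborhoods.
This bounds the rank-width, and therefore the clique-width~\cite{OS06}.
\end{proof}

\subsection{Graph properties and problems}

A \emph{$\Pi$-set} of $G$ is a set $X$ with $G[X]\in\Pi$.
The \IPS\ problem asks for a largest $\Pi$-set, or equivalently for a smallest set of vertices whose deletion leaves a graph in $\Pi$.

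The logic \CMSO\ quantifies over vertices and vertex sets and can test the size of a set modulo a fixed integer.
Fix a finite set of vertex labels, a bound on the quantifier rank, and a finite set of moduli.
The \emph{type} of a labeled graph is the set of sentences within these bounds that it satisfies.
There are finitely many types.
We use two standard facts.

\begin{proposition}[\cite{CE12,CMR00,OS06}]\label{prop:types}
\begin{enumerate}[(a)]
\item Let the vertices of a labeled graph be partitioned into $Y$ and $Y'$. Suppose that adjacency between $Y$ and $Y'$ is a function of the labels of the two vertices. Then this function and the types of the subgraphs induced by $Y$ and $Y'$ determine the type of the graph.
\item On labeled graphs of bounded clique-width, the type can be computed in polynomial time from the graph alone.
\end{enumerate}
\end{proposition}

A property $\Pi$ is \emph{monadically independent} if there is a first-order formula $\eta(x,y)$, possibly using unary predicates, that encodes all binary relations in the following sense.
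For every $K$ and $M\subseteq[K]^2$, some graph in $\Pi$ has an interpretation of the predicates and vertices $u_1,\dots,u_K,v_1,\dots,v_K$ such that $\eta(u_i,v_j)$ holds exactly when $(i,j)\in M$.Otherwise, $\Pi$ is \emph{monadically dependent}.
Classes of bounded twin-width, which include those of bounded clique-width, are monadically dependent~\cite{BKTW22}.

\section{NP-hardness}

\subsection{General case}

We define two graphs for each integer $K\ge1$. All indices range over $[K]$.
\begin{itemize}
\item The graph $\Gamma_K$ has vertices $x_i$, $y_j$, and $s_{ij}$. Its edges are $x_{i'}s_{ij}$ for $i'\le i$ and $y_{j'}s_{ij}$ for $j'\le j$.
\item The graph $\Delta_K$ has vertices $x_{ij}$, $y_{ij}$, $s_i$, and $s'_j$. Its edges are all $x_{ij}y_{ij}$, all $x_{ij}s'_{j'}$, the pairs $x_{ij}s_{i'}$ for $i\le i'$, and the pairs $y_{ij}s'_{j'}$ for $j\le j'$.
\end{itemize}
We obtain $\Gamma_K^+$ and $\Delta_K^+$ by complementing the subgraph induced by all the $x$- and $y$-vertices.

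\begin{theorem}\label{thm:hard}
Let $\Pi$ be a hereditary property such that, for some $K$, one of the following holds:
\begin{enumerate}[(i)]
\item $\Pi$ contains all chain graphs, but neither $\Gamma_K$ nor $\Delta_K$;
\item $\Pi$ contains all threshold graphs, but neither $\Gamma_K^+$ nor $\Delta_K^+$;
\item $\Pi$ contains all co-chain graphs, but neither $\ovl{\Gamma_K}$ nor $\ovl{\Delta_K}$.
\end{enumerate}
Then \IPS\ is NP-hard, even if a linear branch decomposition of mim-width at most~$1$ is given.
\end{theorem}

Case (iii) follows from case (i) by complementation and \Cref{prop:basic}(b).
For the other two cases, we reduce from \textsc{Independent Set}.
Let $H$ be a graph with vertex set $[n]$ and $m$ edges, and put $t=(5K(n+m))^K$.
The graph $G$ has three kinds of vertices.
\begin{itemize}
\item For each edge $uv$ of $H$ with $u<v$ and each $(i,j)\in[t]^2$, there are two adjacent \emph{row vertices}, called \emph{partners}. One lies in row $(u,i)$ and the other in row $(v,j)$.
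\item For each $v\in[n]$ and $j\in[t]$, there are $t$ \emph{column vertices} in column $(v,j)$.
\item For each $v\in[n]$ and $(i,j)\in[t]^2$, there is a set $S_{v,i,j}$ of $|L|+1$ further vertices, where $L$ is the set of all row and column vertices.
\end{itemize}
Let $S$ be the union of the sets $S_{v,i,j}$.
Order the pairs in $[n]\times[t]$ lexicographically.
Join the vertices of $S_{v,i,j}$ to all vertices in rows at most $(v,i)$ and to all vertices in columns at most $(v,j)$.
There are no other edges.
Let $G^+$ be obtained from $G$ by complementing $G[L]$.
We use $G$ in case (i) and $G^+$ in case (ii).
Both graphs have polynomial size, since $K$ is fixed.

\begin{lemma}\label{lem:layout}
Linear branch decompositions of $G$ and $G^+$ with mim-width at most~$1$ can be constructed in polynomial time.
\end{lemma}
\begin{proof}
List the row vertices first, keeping partners consecutive.
For $G$, sort the pairs of partners by nonincreasing smaller row, and begin each pair with the vertex in the smaller row.
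For $G^+$, sort them by nondecreasing larger row, and begin each pair with the vertex in the larger row.
Then, for each $(v,j)$ in increasing order, list column $(v,j)$ followed by $S_{v,1,j},\dots,S_{v,t,j}$.

Let $A$ be a prefix.
We show that the sets $N(x)\setminus A$ with $x\in A$ are nested.
A vertex of $S$ has no later neighbor.
The later neighbors of a column vertex are all later vertices of $S$ in $G$, and all later vertices in $G^+$.
The neighborhoods of row vertices in $S$ are nested and shrink as the row increases.
If $A$ separates no partners, then a row vertex in $A$ is adjacent to no vertex of $L\setminus A$ in $G$, and to every such vertex in $G^+$.
So the sets are nested in this case.

Otherwise $A$ consists of row vertices and ends with a vertex $x$ whose partner $y$ is outside $A$.
Only the set of $x$ deviates from the description above.
In $G$, the row of $x$ is smallest in $A$ and $x$ has the extra neighbor $y$, so its set contains all the others.
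In $G^+$, the row of $x$ is largest in $A$ and $x$ misses $y$, so its set is contained in all the others.
\end{proof}

The following lemma completes the proof of \Cref{thm:hard}.

\begin{lemma}\label{lem:reduction}
The graph $H$ has an independent set of size $a$ if and only if $G$ in case~(i), or $G^+$ in case~(ii), has a $\Pi$-set of size at least $|S|+(a+m)t^2$.
\end{lemma}
\begin{proof}
Let $J$ be an independent set of size $a$.
Select $S$ and all column vertices of the vertices in $J$.
For each edge of $H$, choose an end $v\notin J$, and select the $t^2$ row vertices of this edge that lie in rows of $v$.
This gives $|S|+(a+m)t^2$ vertices, no two of which are partners.
For no $v$ do we use both a row and a column of $v$.
Hence the neighborhoods in $S$ of the selected vertices of $L$ are nested.
The selection induces a chain graph in $G$ and a threshold graph in $G^+$.

Conversely, let $X$ be a $\Pi$-set of at least the stated size.
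It omits at most $|L|$ vertices, so it meets every $S_{v,i,j}$.
We derive two restrictions on $X$.

First, $X$ cannot meet both $K$ rows and $K$ columns of the same vertex $v$.
Otherwise, take one vertex of $X$ from each of these rows and columns, and one from $S_{v,i,j}$ for each of the $K^2$ corresponding pairs $(i,j)$.
They induce $\Gamma_K$ in $G$ and $\Gamma_K^+$ in $G^+$.

Second, for an edge $uv$ with $u<v$, let $Z\subseteq[t]^2$ index its pairs of partners that lie entirely in $X$.
Then $Z$ contains no product $R\times R'$ with $|R|=|R'|=K$.
Otherwise, take these $K^2$ pairs, one vertex of $X\cap S_{u,i,1}$ for each $i\in R$, and one vertex of $X\cap S_{v,j,1}$ for each $j\in R'$.
They induce $\Delta_K$ in $G$ and $\Delta_K^+$ in $G^+$.
The K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54} now gives
\[
|Z|\le (K-1)^{1/K}t^{2-1/K}+(K-1)t\le (K+2)t^{2-1/K}.
\]

Let $J$ be the set of vertices $v$ for which $X$ meets at least $K$ columns of $v$, and let $m_J$ be the number of edges of $H[J]$.
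A vertex in $J$ contributes at most $t^2$ column vertices to $X$, and any other vertex contributes at most $Kt$.
Every edge contributes at most $t^2+(K+2)t^{2-1/K}$ row vertices.
By the first restriction, an edge of $H[J]$ contributes at most $2Kt$.
Therefore
\[
(a+m)t^2\le|X\cap L|\le(|J|+m-m_J)t^2+\bigl(nK+m(3K+2)\bigr)t^{2-1/K}.
\]
The last term is less than $t^2$ by the choice of $t$.
Thus $|J|-m_J\ge a$, and deleting one end of each edge of $H[J]$ leaves an independent set of size at least $a$.
\end{proof}

\subsection{Special cases}

\begin{theorem}\label{thm:dependent}
Let $\Pi$ be hereditary, monadically dependent, and unstable.
Then \IPS\ is NP-hard, even if a linear branch decomposition of mim-width at most~$1$ is given.
\end{theorem}
\begin{proof}
Each of the six sequences of obstructions in \Cref{thm:hard} is increasing under the induced subgraph relation.
By \Cref{prop:three}, it suffices to show that each sequence is monadically independent.
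Use unary predicates to mark the different groups of vertices.

In $\Gamma_K$, the order of the $x_i$ is definable by inclusion of their neighborhoods among the $s_{ij}$.
The vertex $x_i$ is the last $x$-vertex adjacent to $s_{ij}$, and likewise $y_j$ is the last $y$-vertex adjacent to it.
After marking the $s_{ij}$ with $(i,j)\in M$, a fixed formula holds for $(x_i,y_j)$ exactly when $(i,j)\in M$.

In $\Delta_K$, order the $s_i$ by their neighborhoods among the $x$-vertices, and the $s'_j$ by their neighborhoods among the $y$-vertices.
Then $s_i$ is the first of its group adjacent to $x_{ij}$, and $s'_j$ is the first of its group adjacent to $y_{ij}$.
Moreover, $y_{ij}$ is the only $y$-vertex adjacent to $x_{ij}$.
Marking the $x_{ij}$ with $(i,j)\in M$ defines $M$ on the pairs $(s_i,s'_j)$.

The other four sequences only require negating adjacency between certain groups.
\end{proof}

This applies to threshold graphs, chain graphs, co-chain graphs, cographs, distance-hereditary graphs, and graphs of rank-width at most $k$ for each $k\ge1$.

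\Cref{thm:hard} goes further.
Both $\Gamma_2$ and $\Delta_2$ contain an induced $2K_2$, namely $\{x_2s_{21},y_2s_{12}\}$ and $\{x_{11}y_{11},x_{12}y_{12}\}$.
We obtain the following corollary.

\begin{corollary}\label{cor:chordal}
The conclusion of \Cref{thm:hard} holds for every hereditary property between chain graphs and $2K_2$-free graphs, and for every hereditary property between co-chain graphs and $C_4$-free graphs.
The latter include chordal graphs, interval graphs, and unit interval graphs.
\end{corollary}

The logic $\textsf{DN}+\forall$ of~\cite{BDJ23} permits one innermost universal set quantifier.
It can say that no four-vertex subset of $X$ induces a $1$-regular graph, that is, that $G[X]$ is $2K_2$-free.
Hence its model-checking problem is NP-hard at linear mim-width~$1$, already for a formula of fixed length.

\section{Polynomial-time algorithms for graphs with mim-width at most 1}

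\subsection{Stable neighborhood logic}

The \emph{terms} of \SN\ denote vertex sets.
They are built from set variables, vertex labels of the input graph, and $\emptyset$ by Boolean set operations and the operators $N^r_d$ and $\ovl N^r_d$.
Here $N^r_d(\term)$ is the set of vertices with at least $d$ neighbors in $\term$ in the graph $G^r$.
The operator $\ovl N^r_d$ is defined in the same way with $(\ovl G)^r$.
There are three kinds of atoms:
\begin{itemize}
\item $|\term|\le m$, where the integer $m$ may depend on the input;
\item ``$G[\term]$ is connected'' and ``$\ovl G[\term]$ is connected'';
\item \emph{stable atoms} $\psi[\term;\term_1,\dots,\term_\ell]$, where $\psi$ is a \CMSO\ sentence with $\ell$ unary predicates whose models are all $k$-stable for some $k$. The atom holds if $G[\term]$, with the predicates $\term_i\cap\term$, satisfies $\psi$.
\end{itemize}
As $k$-stability is first-order definable, any \CMSO\ sentence can be used after adding it as a conjunct.
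An \SN\ formula $\varphi(X_1,\dots,X_p)$ consists of existential set quantifiers followed by a Boolean combination of atoms in which no stable atom is under a negation.

This logic contains \ACDN.
Inclusion of terms is expressed by $|\term\setminus\term'|\le0$, vertex variables by singletons, and adjacency by $N^1_1$.
Acyclicity is a stable atom, because forests are $3$-stable.
Its negation says that some nonempty $Y\subseteq\term$ satisfies $Y\subseteq N^1_2(Y)$.

\begin{theorem}\label{thm:meta}
Fix an \SN\ formula $\varphi(X_1,\dots,X_p)$ and an integer $w\ge1$.
Given a labeled graph $G$ of two-sided mim-width at most $w$ and integer weights $\omega_1,\dots,\omega_p$ on its vertices, one can in polynomial time find sets satisfying $\varphi$ that minimize $\sum_i\sum_{v\in X_i}\omega_i(v)$, or report that none exist.
No branch decomposition is required.
In particular, this holds for all graphs of mim-width at most~$1$.
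\end{theorem}

We derive this from a coloring problem.
Fix positive integers $h,q,d,k,w$ with $h\ge2$.
Also fix finitely many \emph{stable constraints} $(I,\psi)$, where $I\subseteq[q]$ and $\psi$ is a \CMSO\ sentence about $q$-colored graphs whose models are all $k$-stable.
The input contains graphs $G_1=G$, $G_2=\ovl G$, $G_3,\dots,G_h$ on one set $V$ of $n$ vertices.
We are promised that a single unknown branch decomposition $T$ has mim-width at most $w$ on all of them.
We may assume $n\ge3$.

A \emph{coloring} is any map $f\colon V\to[q]$.
The \emph{profile} of $v$ under $f$ consists of $f(v)$ and, for every $i$ and $j$, the number of $G_j$-neighbors of $v$ with color $i$, truncated at $d$.
The input specifies for each vertex a set of permitted profiles and an integer weight for each color.
The weight of a coloring is the sum of the weights it selects.
A coloring $f$ is \emph{valid} if every profile is permitted and, for each stable constraint $(I,\psi)$, the colored graph $G[f^{-1}(I)]$ satisfies $\psi$.
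The \emph{statistics} of $f$ are the sizes of its color classes and the numbers of components of $G_j[f^{-1}(I)]$ for all $j\in[h]$ and $I\subseteq[q]$.

\begin{theorem}\label{thm:coloring}
In polynomial time, one can compute a minimum-weight valid coloring for each value of the statistics that is attained by a valid coloring.
\end{theorem}

\begin{proof}[Proof of \Cref{thm:meta} from \Cref{thm:coloring}]
Use as graphs $G$, $\ovl G$, and their powers that occur in $\varphi$.
By \Cref{prop:basic}(c), one decomposition has mim-width at most $2w$ on all of them.
Let a color be a set of subterms of $\varphi$, counting all variables as subterms.
Let $d$ be at least every subscript of a neighborhood operator.
Permit a profile at $v$ if it is consistent with the labels of $v$ and with the meaning of each operator.
By induction on terms, the colorings with permitted profiles correspond exactly to the assignments of the set variables.
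The weights $\omega_i$ translate directly into weights of colors.

For each set $\mathcal A$ of stable atoms of $\varphi$, impose those in $\mathcal A$ as stable constraints and apply \Cref{thm:coloring}.
The statistics determine the truth of all size and connectivity atoms.
Keep the colorings for which the Boolean combination holds when exactly the stable atoms in $\mathcal A$ are set to true.
They satisfy $\varphi$, since stable atoms occur only positively.
An optimal assignment is accounted for when $\mathcal A$ is the set of stable atoms it satisfies.
So a lightest coloring among those kept is optimal.
\end{proof}

\subsection{Templates and dynamic programming}

For $P\subseteq V$, write $u\equiv_Pv$ if $u=v$, or if $u,v\notin P$ and they have the same neighbors in $P$ in every $G_j$.
This relation has at most $|P|+2^{h|P|}$ classes, called \emph{$P$-classes}.
A \emph{template} $\tau$ consists of:
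\begin{itemize}
\item a set $P\subseteq V$, whose cardinality is the \emph{size} of $\tau$;
\item a nonempty list of colors for each $P$-class, where the class of a vertex in $P$ has exactly one color;
\item for each stable constraint $C$, a symmetric function $\Phi_C$ from pairs of $P$-classes to $\{0,1\}$.
\end{itemize}
For fixed $s$, there are $O(n^s)$ templates of size at most $s$.
Let $\Lambda(v)$ be the list of the class of $v$.
For $I\subseteq[q]$, let $P_I$ be the set of vertices in $P$ whose color belongs to $I$.
A coloring of a subset of $V$ \emph{respects} $\tau$ if it takes each color from the corresponding list.

Two distinct vertices \emph{interact} under $\tau$ if they can be named $z$ and $c$ so that one of the following holds.
\begin{enumerate}[(R1)]
\item For some $j$, we have $zc\in E(G_j)$ and $z\notin P$, and for some $i\in\Lambda(z)$ the vertex $c$ has fewer than $d$ $G_j$-neighbors in $P_{\{i\}}$.
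\item For some $j$ and $I$, we have $zc\in E(G_j)$ and $z,c\notin P$, both lists meet $I$, and no component of $G_j[P_I]$ contains $G_j$-neighbors of both $z$ and $c$.
\item For some stable constraint $C=(I,\psi)$, both lists meet $I$, and the adjacency of $z$ and $c$ in $G$ differs from the value of $\Phi_C$ on their classes.
\end{enumerate}
The \emph{blocks} of $\tau$ are the components of the graph of interacting pairs.
A union of blocks is \emph{closed}.
The next lemma is the heart of the algorithm, and we prove it in \Cref{sec:separation}.

\begin{lemma}\label{lem:separation}
There is a constant $s$, computable from $h,q,d,k,w$, with the following property.
For every valid coloring $f$ and every internal node $x$ of $T$, the coloring $f$ respects a template of size at most $s$ each of whose blocks lies in a single branch at $x$.
\end{lemma}

From now on, all templates have size at most $s$.
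Let $Y$ be closed for $\tau$, and let $g$ be a coloring of $Y$ that respects $\tau$.
Extend $g$ to a coloring $g^+$ of $Y\cup P$ using the prescribed colors on $P$.
The \emph{signature} of $g$ records:
\begin{enumerate}[(S1)]
\item whether each vertex of $Y$ has a permitted profile when only its neighbors in $Y\cup P$ are counted;
\item the sizes of the color classes of $g$;
\item for every $j$ and $I$, the number of components of $G_j[(g^+)^{-1}(I)]$ and the partition of $P_I$ that they induce;
\item for every stable constraint $(I,\psi)$, the type of $G[g^{-1}(I)]$ if this graph is $k$-stable, and a failure symbol otherwise.
\end{enumerate}
In (S4), vertices are labeled by their colors and $P$-classes, and the type uses the quantifier rank and moduli of $\psi$.
There are polynomially many signatures.
We can test $k$-stability by brute force, so signatures are computable in polynomial time by \Cref{prop:cw} and \Cref{prop:types}(b).

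\begin{lemma}\label{lem:exchange}
Let $f$ be a valid coloring that respects $\tau$, and let $Y$ be closed.
Let $g$ be a coloring of $Y$ that respects $\tau$ and has the same signature as $f|_Y$.
Then the coloring $f'$ obtained by replacing $f|_Y$ with $g$ is valid and has the same statistics as $f$.
\end{lemma}
\begin{proof}
No vertex in $Y$ interacts with a vertex outside $Y$.
Consider any coloring of $V$ that respects $\tau$.
If $c\in Y$ has a $G_j$-neighbor $z\notin Y\cup P$ of color $i$, then by (R1) it already has $d$ $G_j$-neighbors of color $i$ in $P$.
So profiles in $Y$ can be computed within $Y\cup P$.
Likewise, profiles outside $Y$ can be computed within $(V\setminus Y)\cup P$, where $f$ and $f'$ agree.
By (S1), all profiles under $f'$ are permitted.
By (S2), the sizes of the color classes are unchanged.

Fix $j$ and $I$, and let $X$ be $f^{-1}(I)$ or $(f')^{-1}(I)$.
Put $F=G_j[X\cap(Y\cup P)]$ and $F'=G_j[X\setminus(Y\setminus P)]$.
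An edge of $G_j[X]$ outside $F\cup F'$ joins $Y\setminus P$ to $V\setminus(Y\cup P)$.
By (R2), its ends are already connected in $F\cup F'$.
Hence $G_j[X]$ and $F\cup F'$ have the same number of components.
The graphs $F$ and $F'$ share exactly the vertices in $P_I$, so this number is determined by $F'$ and (S3).
Both are the same for $f$ and $f'$.

Finally, consider a stable constraint $C=(I,\psi)$.
As $f$ is valid, its entry in (S4) is a type.
By (R3), adjacency across $Y$ among vertices with colors in $I$ is given by $\Phi_C$, under both $f$ and $f'$.
By \Cref{prop:types}(a), the graph $G[(f')^{-1}(I)]$ satisfies $\psi$ as well.
\end{proof}

Fix an ordering of $V$.
Compare two colorings of the same set first by weight and then lexicographically.
A valid coloring is \emph{optimal} if it is the least valid coloring with its statistics.
To \emph{prune} a collection of colorings of a closed set means to keep only the least one of each signature.
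\Cref{lem:exchange} gives the following principle, since a smaller restriction would yield a smaller valid coloring with the same statistics.
\begin{quote}
If an optimal coloring $f$ respects $\tau$ and $Y$ is closed for $\tau$, then pruning never discards $f|_Y$.
\end{quote}

\begin{proof}[Proof of \Cref{thm:coloring}]
For each template $\tau$ and each of its blocks $B$, we maintain a pruned table $\mathcal T[\tau,B]$ of colorings of $B$ that respect $\tau$.
Initially it is the pruned set of all such colorings if $|B|=1$, and is empty otherwise.
We use two operations.

\smallskip\noindent\textbf{Assembling a closed set.}
Let $Y=B_1\cup\dots\cup B_\ell$ be a union of blocks of $\tau$.
Start with the collection consisting of the empty coloring.
For $i=1,\dots,\ell$, combine each current coloring with each member of $\mathcal T[\tau,B_i]$, and prune.
The result is a collection of colorings of $Y$.

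\smallskip\noindent\textbf{Transferring from $\tau$ to $\tau'$.}
For each block $B'$ of $\tau'$, assemble under $\tau$ the union of all blocks of $\tau$ that meet $B'$.
Restrict the resulting colorings to $B'$.
Add those that respect $\tau'$ to $\mathcal T[\tau',B']$, and prune this table.

\smallskip
The algorithm performs $n$ rounds, each consisting of all transfers between ordered pairs of templates.
It then assembles $V$ under every template and discards the invalid colorings, which can be recognized from their signatures.
For each value of the statistics, it outputs the least remaining coloring.
All collections have polynomial size, so the running time is polynomial.

Let $f$ be optimal.
For each internal node $x$ of $T$, let $\tau_x$ be the template from \Cref{lem:separation}.
For a neighbor $y$ of $x$, let $V_{xy}$ be the branch at $x$ in the direction of $y$.
We claim that, after $|V_{xy}|-1$ rounds, $f|_B\in\mathcal T[\tau_x,B]$ for every block $B\subseteq V_{xy}$ of $\tau_x$.
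By the pruning principle, such an entry is never lost afterwards.

We use induction on $|V_{xy}|$.
If $y$ is a leaf, the claim holds initially.
Otherwise, let $y_1$ and $y_2$ be its other neighbors, so that $V_{xy}=V_{yy_1}\cup V_{yy_2}$.
Each block of $\tau_y$ that meets $B$ lies in $V_{yy_1}$ or in $V_{yy_2}$.
By induction, its table contains the restriction of $f$ after $|V_{xy}|-2$ rounds.
By the pruning principle, assembling these blocks produces the restriction of $f$ to their union.
The next transfer from $\tau_y$ to $\tau_x$ therefore stores $f|_B$, proving the claim.

After $n$ rounds, the claim holds for all three branches at any internal node $x$.
Assembling $V$ under $\tau_x$ then produces $f$.
\end{proof}

\subsection{Proof of \Cref{lem:separation}}\label{sec:separation}

We first show that a few vertices control the edges across a cut, relative to an arbitrary set $D$.
We use the classical fact that, for a finite family of subtrees of a tree, the maximum number of pairwise disjoint members equals the minimum number of nodes meeting all members.
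To see this, root the tree and take a member whose top node is deepest.
Every member meeting it contains that node, and induction finishes the proof.

\begin{lemma}\label{lem:guard}
Let $T$ have mim-width at most $w\ge1$ on a graph $F$ with at least three vertices.
Let $A,D\subseteq V(F)$ with $\mim_F(A)\le w$.
There is a set $U$ of at most $19w^2$ vertices with the following property.
If $z\notin A$ has the same neighbors in $U$ as some vertex of $D$, then every neighbor of $z$ in $A$ has a neighbor in $D\cap U$.
\end{lemma}
\begin{proof}
Let $A_0$ be the set of vertices in $A$ with no neighbor in $D$, and let $A_1=A\setminus A_0$.
Put representatives of $A_0$ with respect to $A$ into $U$.
A vertex $z\notin A$ with a neighbor in $A_0$ is adjacent to one of them, whereas no vertex of $D$ is.
So the assertion is vacuous for such a $z$, and it remains to deal with neighbors in $A_1$.

The \emph{span} of $c\in A_1$ is the smallest subtree of $T$ containing the leaves $\{c\}\cup(N(c)\cap D)$.
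Vertices with disjoint spans have no common neighbor in $D$.
For an internal node $x$, let $R_x\subseteq D$ consist of representatives of $D\cap X$ with respect to $X$, for each of the three branches $X$ at $x$.
Then $|R_x|\le3w$.
If the span of $c$ contains $x$, then $c$ has a neighbor in $D$ in a branch other than its own.
Hence $c$ has a neighbor in $R_x$.

For $z\notin A$, let $\mathcal S_z$ be the family of spans of its neighbors in $A_1$.
Call $z$ \emph{heavy} if $\mathcal S_z$ has three pairwise disjoint members, and \emph{light} otherwise.

\smallskip\noindent\textbf{Light vertices.}
If $z$ is light, two nodes meet all members of $\mathcal S_z$.
They can be chosen internal, since a span that contains a leaf also contains the node next to it.
By \Cref{prop:basic}(a), some $w$ or fewer light vertices have the same neighbors in $A$ as all light vertices together.
Thus at most $2w$ internal nodes meet every member of $\mathcal S_z$ for every light $z$.
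Put $R_x$ into $U$ for each such node $x$.
This adds at most $6w^2$ vertices, and every neighbor in $A_1$ of a light vertex now has a neighbor in $D\cap U$.

\smallskip\noindent\textbf{Heavy vertices.}
For heavy $z$, let $Q_z$ be an inclusion-minimal subtree that meets all members of $\mathcal S_z$.
It has at least one edge.
For each edge $e$ of $Q_z$, both components of $T-e$ contain a whole member of $\mathcal S_z$.
Indeed, if one component contained none, then every member meeting it would contain $e$, and we could remove that side from $Q_z$.

We claim that fewer than $2w$ of the trees $Q_z$ can be pairwise disjoint.
Suppose that $Q_{z_1},\dots,Q_{z_{2w}}$ are pairwise disjoint.
Contract each to a node, and let $T'$ be the smallest subtree containing the contracted nodes.
All leaves of $T'$ are contracted nodes, and $T'$ has fewer nodes of degree at least~$3$ than leaves.
So more than $w$ contracted nodes have degree at most~$2$ in $T'$.

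Let $Q_{z_i}$ be one of them.
A span that meets both $Q_{z_i}$ and another $Q_{z_j}$ contains one of the at most two edges of $T'$ at $Q_{z_i}$.
Among three disjoint members of $\mathcal S_{z_i}$, one therefore avoids all other $Q_{z_j}$.
Let it be the span of the neighbor $c_i$ of $z_i$.
For $j\ne i$, the vertex $z_j$ is not adjacent to $c_i$, because $Q_{z_j}$ meets every member of $\mathcal S_{z_j}$.
The edges $z_ic_i$ form an induced matching of size greater than $w$ across $A$, a contradiction.

Consequently, fewer than $2w$ nodes meet all the trees $Q_z$.
Let $E^*$ be the set of the at most $6w$ edges of $T$ incident to these nodes.
Every $Q_z$ contains an edge of $E^*$.
For each $e\in E^*$ and each component of $T-e$, consider the vertices of $A_1$ whose spans lie in that component.
Put their representatives with respect to $A$ into $U$.
This adds at most $12w^2$ vertices.
Each heavy $z$ now has two neighbors in $U$ with disjoint spans.
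No vertex of $D$ is adjacent to both, so the assertion is vacuous for $z$.

In total, $|U|\le w+6w^2+12w^2\le19w^2$.
\end{proof}

We now apply this lemma repeatedly.
Stability will bound the number of repetitions.

\begin{proof}[Proof of \Cref{lem:separation}]
Call a pair of vertices \emph{crossing} if they lie in different branches at $x$.
Put $M=\max\{d,2k\}$, and define $\emptyset=P^0\subseteq P^1\subseteq\dots\subseteq P^M$ as follows.
Given $P^m$, apply \Cref{lem:guard} to every graph $G_j$, every branch $A$ at $x$, and every set $D$ that is the intersection of a $P^m$-class with a color class of $f$.
Obtain $P^{m+1}$ by adding all the resulting sets to $P^m$.
Then
\[
|P^{m+1}|\le|P^m|+57w^2hq\bigl(|P^m|+2^{h|P^m|}\bigr),
\]
so the size of $P=P^M$ is bounded by a computable constant $s$.

Give each $P$-class the list of colors that $f$ uses on it.
For each stable constraint $C$, set $\Phi_C(\alpha,\beta)=1$ exactly when some crossing edge of $G$ joins the classes $\alpha$ and $\beta$.
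This defines a template that $f$ respects.
It has the following property.
\begin{quote}
$(*)$ Let $zc$ be a crossing edge of $G_j$ with $z\notin P$. For every $i\in\Lambda(z)$ and $0\le m<M$, the vertex $c$ has a $G_j$-neighbor $r\in P^{m+1}\setminus P^m$ with $f(r)=i$ and $r\equiv_{P^m}z$.
\end{quote}
Indeed, some $z^*\equiv_Pz$ has color $i$.
Let $D$ be the set of vertices of color $i$ in the $P^m$-class of $z$, so that $z^*\in D$.
\Cref{lem:guard}, applied to $D$ and the branch containing $c$, gives a neighbor $r\in D\cap P^{m+1}$.
Since $r\equiv_{P^m}z$ and $z\notin P^m$, we have $r\notin P^m$.
We now check that no crossing pair interacts.

\smallskip\noindent\textbf{Rule (R1).}
Applying $(*)$ with $m=0,\dots,d-1$ gives $d$ distinct neighbors of $c$ in $P_{\{i\}}$.

\smallskip\noindent\textbf{Rule (R2).}
By $(*)$ with $m=0$, the vertex $c$ has a $G_j$-neighbor $r\in P^1$ with color in $I$.
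By $(*)$ with $m=1$ and the roles exchanged, $z$ has a $G_j$-neighbor $r'\in P_I$ with $r'\equiv_{P^1}c$.
Then $rr'\in E(G_j)$, so $r$ and $r'$ lie in one component of $G_j[P_I]$.

\smallskip\noindent\textbf{Rule (R3).}
Suppose that a crossing pair interacts through a stable constraint $(I,\psi)$.
By the definition of $\Phi_C$, there are then a crossing edge $zc$ and a crossing non-edge $z'c'$ of $G$ with $z\equiv_Pz'$ and $c\equiv_Pc'$, where both lists meet $I$.
None of these four vertices is in $P$, since adjacency to a vertex of $P$ is constant on each class.
For each $i\in[k]$, apply $(*)$ to $zc$ in $G$ and to $c'z'$ in $\ovl G$.
We obtain vertices $a_i$ and $b_i$ with colors in $I$ such that
\begin{align*}
a_i&\in P^{2i-1}\setminus P^{2i-2}, & a_i&\equiv_{P^{2i-2}}z, & a_ic&\in E(G),\\
b_i&\in P^{2i}\setminus P^{2i-1}, & b_i&\equiv_{P^{2i-1}}c', & b_iz'&\notin E(G).
\end{align*}
These $2k$ vertices are distinct.
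If $i\le j$, then $a_i\in P^{2j-1}$ and $b_j\equiv_{P^{2j-1}}c$, so $a_ib_j\in E(G)$.
If $i>j$, then $b_j\in P^{2i-2}$ and $a_i\equiv_{P^{2i-2}}z'$, so $a_ib_j\notin E(G)$.
This is a half graph of order $k$ in $G[f^{-1}(I)]$, contrary to the validity of $f$.

\smallskip
Thus every block lies in one branch at $x$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:stable}
Let $\Pi$ be a stable \CMSO-definable property.
On graphs of mim-width at most~$1$, \IPS\ is solvable in polynomial time without a decomposition.
This remains true with vertex weights, and when the solution or its complement must be connected or dominating.
\end{corollary}
\begin{proof}
Use a stable atom for $\Pi$ in \Cref{thm:meta}, negating the weights to maximize.
Connectivity is an atom, and $X$ is dominating exactly when $\ovl X\subseteq N^1_1(X)$.
\end{proof}

By \Cref{prop:three}, this applies to the $\mathcal F$-free graphs for any finite family $\mathcal F$ that includes a chain graph, a co-chain graph, and a threshold graph.
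Cluster graphs and line graphs are examples.
It also applies to block graphs and planar graphs.

Since a formula may contain several stable atoms, the solution as a whole need not be stable.
We can partition a graph into a fixed number of parts, each either unrestricted or satisfying a stable \CMSO-definable property.
We can also impose finite or co-finite degree constraints between parts, require parts to be connected, and optimize the size of a part.
With cluster graphs and their complements as the stable properties, this is the general partition theorem of~\cite{OST24}.
Hence all polynomial-time results of that paper, including those for split and polar subgraphs, hold without a decomposition.
In particular, they hold for leaf powers given only as graphs.

The next corollary shows that stable atoms cannot be generalized to any unstable hereditary property.

\begin{corollary}\label{cor:maximal}
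Assume $\mathrm{P}\ne\mathrm{NP}$, and let $\Pi$ be any hereditary property.
Then $\Pi$ is stable if and only if, for every \CMSO-definable $\Pi'\subseteq\Pi$, \textsc{Induced $\Pi'$ Subgraph} is solvable in polynomial time on graphs of mim-width at most~$1$.
\end{corollary}
\begin{proof}
One direction is \Cref{cor:stable}.
If $\Pi$ is unstable, it contains one of the three classes in \Cref{prop:three}.
Each of them is hereditary, \CMSO-definable, unstable, and of bounded clique-width, so \Cref{thm:dependent} applies to it.
\end{proof}

Finally, \Cref{prop:three}, \Cref{thm:dependent}, and \Cref{cor:stable} together give the dichotomy.

\begin{theorem}\label{thm:dichotomy}
Let $\Pi$ be a hereditary, \CMSO-definable, monadically dependent property.
If $\Pi$ contains all chain graphs, all co-chain graphs, or all threshold graphs, then \IPS\ is NP-hard, even if a linear branch decomposition of mim-width at most~$1$ is given.
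Otherwise, it is solvable in polynomial time on graphs of mim-width at most~$1$, even if no decomposition is given.
\end{theorem}

\section{Concluding remarks}

Monadic dependence cannot be dropped from \Cref{thm:dichotomy}.
Split graphs and chordal graphs both contain all threshold graphs, yet at width~$1$ the first class gives a tractable problem and the second an NP-hard one.
Our results do not classify all properties that are both unstable and monadically independent.
A natural next case is that of $F$-free graphs for a single graph $F$.

The exponent of our algorithm is very large.
Our bound on $s$ in \Cref{lem:separation} is a tower of exponentials whose height depends on $k$ and $d$, and it would be useful to reduce it.
The algorithm also relies on the fact that restrictions of an optimal solution are optimal.
We do not know whether the solutions of an \SN\ formula can be counted exactly in polynomial time without a decomposition.

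\end{document}
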